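\documentclass[final,3p,12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\let\Im\relax \DeclareMathOperator{\Im}{Im}
\let\Re\relax \DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\l}{\lambda}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\def\bC{\mathbb{C}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\fH{\mathfrak{H}}
\def\cA{\mathcal{A}}

\begin{document}

\begin{frontmatter}

\title{On Riesz basis property and transformation operators \\
for $n \times n$ Dirac type operators. Short proofs}
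\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $n \times n$ Dirac type equation
\[
 -iB(x)^{-1}\bigl(y' + Q(x)y\bigr) = \l y, \qquad x \in [0,\ell],
\]
with a real diagonal weight $B$, a summable potential $Q$, and boundary conditions $Cy(0)+Dy(\ell)=0$. Lunyov and Malamud constructed triangular transformation operators for it. They used them to show that the root vectors of a strictly regular problem form a Riesz basis.

We give short, mutually independent proofs of both theorems. The Riesz basis property is obtained from one energy inequality and Plancherel's theorem. The weight need not be bounded, and its entries may cross. The transformation operator is read off from the Picard series of the fundamental matrix.
\end{abstract}

\end{frontmatter}

\tableofcontents

\section{Introduction}

We study the boundary value problem (BVP)
\begin{align}
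\label{eq:system}
 & -iB(x)^{-1}\bigl(y' + Q(x)y\bigr) = \l y, \qquad
 y = \col(y_1,\ldots,y_n), \quad x \in [0,\ell], \\
\label{eq:bc}
 & U(y) := Cy(0) + Dy(\ell) = 0, \qquad C, D \in \bC^{n\times n}.
\end{align}
\emph{Throughout the paper $Q \in L^1([0,\ell];\bC^{n\times n})$ and $B = \diag(\beta_1,\ldots,\beta_n)$, where each $\beta_k \in L^1[0,\ell]$ is either positive a.e.\ or negative a.e.} Put $S := \sign B$ and $P_\pm := (I \pm S)/2$. Let $\fH$ be the weighted $L^2$-space with inner product $(f,g) := \int_0^\ell g^*SBf\,dx$. The left-hand side of~\eqref{eq:system} defines an operator $L = L_U(Q)$ in $\fH$. Its domain consists of the absolutely continuous $y$ with $Ly \in \fH$ and $U(y)=0$.

Problems of this kind go back to G.D.~Birkhoff and R.E.~Langer~\cite{BL}. For constant $B$, transformation operators for bounded $Q$ were constructed by M.M.~Malamud~\cite{Mal}, and completeness of root vectors was studied in~\cite{MO}. For $2\times 2$ systems the Riesz basis property is due to P.~Djakov and B.~Mityagin~\cite{DM} when $Q \in L^2$. For $Q \in L^1$ it is due to A.M.~Savchuk and A.A.~Shkalikov~\cite{SavShk} and to A.A.~Lunyov and M.M.~Malamud~\cite{LM16}. See also~\cite{SavSad} for bases with parentheses and~\cite{MS} for certain distributional potentials.

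The $n\times n$ problem with variable $B$ was treated by Lunyov and Malamud in~\cite{LM}, and similar basis results were announced by Shkalikov~\cite{Shk21}. The characteristic determinant was studied further in~\cite{LM22,LM25}. In particular, \cite{LM22} deals with eigenvalue asymptotics for summable $B$. For port-Hamiltonian systems with $C^1$ coefficients, B.~Jacob, J.T.~Kaiser and H.~Zwart~\cite{JKZ} take another route, through group generation, exact controllability and Zwart's basis theorem for generators of groups~\cite{Zw}. (The full texts of~\cite{Shk21,LM22,LM25} were not available to us. Statement numbers in~\cite{LM} refer to the version of December 2021.)

\vskip 8pt

We turn to the results. The hypothesis on $B$ in~\cite{LM} is that, for some $\theta>0$ and all admissible $k$,
\begin{equation} \label{eq:LM}
 \theta \le |\beta_k| \le \theta^{-1}, \qquad\text{and either}\quad
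 \beta_k \equiv \beta_{k+1} \quad\text{or}\quad \beta_k + \theta < \beta_{k+1}.
\end{equation}
For the Riesz basis property we need only the weaker condition that, for all $j,k$,
\begin{equation} \label{eq:weak}
 \text{either}\quad \beta_j = \beta_k \ \text{ a.e.} \quad\text{or}\quad
 \beta_j \ne \beta_k \ \text{ a.e.}
\end{equation}
Let $\Phi(x,\l)$ be the matrix solution of~\eqref{eq:system} with $\Phi(0,\l)=I$. For $Q=0$ it equals
\[
 \Phi_0(x,\l) := \diag\bigl(e^{i\l\rho_k(x)}\bigr)_{k=1}^n, \qquad
 \rho_k(x) := \int_0^x \beta_k(t)\,dt.
\]
Let $Q_{\diag}$ be obtained from $Q$ by keeping the entries $Q_{jk}$ with $\beta_j \equiv \beta_k$ and replacing the others by zero. Define $W$ by $W' + Q_{\diag}W = 0$, $W(0)=I$. Conditions~\eqref{eq:bc} are \emph{regular} if
\begin{equation} \label{eq:regular}
 \det(CP_+ + DP_-) \ne 0, \qquad \det(CP_- + DP_+) \ne 0.
\end{equation}
As in~\cite[Definition 6.13]{LM}, the BVP is \emph{strictly regular} if, in addition, the zeros of
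\[
 \wt\Delta_0(\l) := \det\bigl(C + DW(\ell)\Phi_0(\ell,\l)\bigr)
\]
are \emph{asymptotically separated}. This means that, apart from finitely many, they are simple and their mutual distances are bounded below by a positive number.

We prove in full the two theorems named in the title of~\cite{LM}.
\begin{itemize}
\item \emph{If~\eqref{eq:weak} holds and the BVP is strictly regular, then every normalized system of root vectors of $L$ is a Riesz basis in $\fH$} (Theorem~\ref{th:riesz}). This contains~\cite[Theorem 9.11]{LM}.
\item \emph{If~\eqref{eq:LM} holds and $Q_{\diag}=0$, then triangular transformation operators exist, with kernels in $X_{1,0}\cap X_{\infty,0}$} (Theorem~\ref{th:transform}). This is~\cite[Theorem 3.7]{LM}.
\end{itemize}
The first proof also gives a Riesz basis with parentheses for every regular problem, with neither~\eqref{eq:LM} nor~\eqref{eq:weak} (Theorem~\ref{th:paren}).

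In~\cite{LM} the basis theorem rests on a Goursat problem, a commutant lemma, transformation operators, exterior powers of $\Phi$, asymptotics of eigenvectors, Birkhoff solutions in sectors, and an algebraic identity for the adjoint problem. We use none of these, nor the semigroup and control theory of~\cite{JKZ,Zw}. Two elementary estimates do the work.
\begin{itemize}
\item One integration by parts reduces the Bessel inequalities for $\Phi^{\pm1}$ to Plancherel's theorem (Lemma~\ref{lem:bessel}).
\item Differentiating $y^*(S+\phi)y$ for a suitable scalar function $\phi$ bounds the resolvent from above and the characteristic determinant from below outside a strip (Proposition~\ref{prop:energy}).
\end{itemize}
Strict regularity is needed only to keep the eigenvalues apart. The proofs quote only textbook facts.

Several ingredients are borrowed. Summing contour integrals of the Green function is a classical way to unconditional bases, see~\cite[Chapter XIX]{DS} and~\cite{Shk79}. Lemma~\ref{lem:abstract} is standard~\cite[Chapter VI]{GK}. Bessel inequalities for Dirac systems with summable potentials are known, see e.g.~\cite{SavShk,KA}. Weighted energies are a usual tool for hyperbolic systems~\cite{BC}; the point here is a weight that absorbs an $L^1$ potential. Controlling the determinant by Gronwall's inequality and a resolvent type bound follows the pattern of~\cite{JKZ}. The argument with translates in Lemma~\ref{lem:zeros} comes from the theory of almost periodic and sine-type functions~\cite{Lev}. Writing successive approximations as Fourier integrals is familiar for $2\times2$ Dirac systems, cf.~\cite{AHM}. The factor $W$ and the kernel classes are taken from~\cite{LM}.

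Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:transform} constructs the transformation operators and is not used afterwards. Sections~\ref{sec:fund} and~\ref{sec:regular} contain the two estimates and locate the eigenvalues. Sections~\ref{sec:compl} and~\ref{sec:riesz} deduce completeness and the basis property.

\section{Preliminaries} \label{sec:prelim}

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm of a vector and the operator norm of a matrix, and $\|\cdot\|$ for the norm in $\fH$. Put
\[
 \Pi_h := \{\l : |\Im\l| \le h\}, \qquad
 \Pi_{h,j} := \{\l \in \Pi_h : j \le \Re\l \le j+1\}, \quad j \in \bZ.
\]
The constant implied by $\lesssim$ may depend on the BVP and on the strip or family of contours under consideration, but not on $x$, $t$, $\l$, $f$, $g$.

The matrices $\Phi^{\pm1}$ are entire in $\l$. The matrix $Z := \Phi_0^{-1}\Phi$ satisfies $Z(0,\l)=I$ and
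\begin{equation} \label{eq:Z}
 Z' = -VZ, \qquad
 V := \Phi_0^{-1}Q\Phi_0 = \bigl(Q_{jk}e^{i\l\sigma_{jk}}\bigr)_{j,k=1}^n, \qquad
 \sigma_{jk} := \rho_k - \rho_j.
\end{equation}
Also $(Z^{-1})' = Z^{-1}V$. In any strip $\Pi_h$ we have $|\Phi_0^{\pm1}| \lesssim 1$, so Gronwall's inequality gives
\begin{equation} \label{eq:gronwall}
 |\Phi^{\pm1}(x,\l)| \lesssim 1, \qquad |(Z^{\pm1})'(x,\l)| \lesssim |Q(x)|,
 \qquad \l \in \Pi_h.
\end{equation}

\subsection{Root vectors and Riesz bases} \label{subsec:root}
Let $R(\l) := (L-\l)^{-1}$. We use the following standard facts~\cite[Sections V.9, V.10]{TL}. If $\l_0$ is a pole of $R$ of order at most $d$, then the root subspace at $\l_0$ is $\ker(L-\l_0)^d$. This subspace contains the ranges of all coefficients of the principal part of $R$ at $\l_0$. If the only singularities of $R$ inside a contour $\Gamma$ are poles, then the Riesz projection $-\frac1{2\pi i}\oint_\Gamma R(\l)\,d\l$ maps onto the sum of their root subspaces. Projections corresponding to disjoint sets of poles have product zero.

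A \emph{system of root vectors} is a union of bases of all root subspaces. It is \emph{normalized} if its elements have norm one. Closed subspaces $\fH_m \subset \fH$ form a \emph{Riesz basis of subspaces} if $(f_m) \mapsto \sum f_m$ is an isomorphism of their external orthogonal sum onto $\fH$. Any union of orthonormal bases of the $\fH_m$ is then a Riesz basis in $\fH$.

\begin{lemma} \label{lem:abstract}
Let $E_m$ be bounded projections in $\fH$ such that $E_mE_k=0$ for $m \ne k$ and the ranges $\ran E_m$ span a dense subspace. If
\begin{equation} \label{eq:uncond}
 \sum_m |(E_mf,g)| \le c\,\|f\|\,\|g\|, \qquad f,g \in \fH,
\end{equation}
then these ranges form a Riesz basis of subspaces.
\end{lemma}
\begin{proof}
Take a finite sum $f = \sum f_m$ with $f_m \in \ran E_m$, and signs $\eps_m = \pm1$. The corresponding finite sum $T = \sum \eps_mE_m$ satisfies $\|T\| \le c$ and $T^2f=f$. Hence $c^{-1}\|f\| \le \|\sum\eps_mf_m\| \le c\|f\|$. Squaring and averaging over the signs gives $c^{-2}\|f\|^2 \le \sum\|f_m\|^2 \le c^2\|f\|^2$. Such $f$ are dense in $\fH$.
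\end{proof}

\subsection{The spaces of kernels}
This subsection is needed only in Section~\ref{sec:transform}. For a Borel function $K$ on $\Omega := \{(x,t) : 0 \le t \le x \le \ell\}$ put
\[
 \|K\|_X := \sup_t \int_t^\ell |K(x,t)|\,dx + \sup_x \int_0^x |K(x,t)|\,dt.
\]
Let $X$ be the closure of $C(\Omega)$ in this seminorm. It is stable under multiplication by continuous functions. The spaces $X_{1,0}$ and $X_{\infty,0}$ of~\cite{LM} are the closures of $C(\Omega)$ with respect to the first and the second term, with essential suprema. Thus $X \subset X_{1,0}\cap X_{\infty,0}$. Moreover, for $K \in X$ and \emph{every} $x$, the section $K(x,\cdot)$ is the trace in the sense of~\cite{LM}, that is, the $L^1$-limit of the sections of continuous approximants.

\begin{lemma} \label{lem:X}
Assume~\eqref{eq:LM}. Let $M$ be a Borel function on $[0,\ell]\times\bR$ such that $\sup_x|M(x,u)| \le \mu(u)$ for a.e.\ $u$, where $\mu \in L^1(\bR)$. Then for all $j,p$ the kernel $K(x,t) := M(x,\rho_p(t)-\rho_j(x))$ satisfies
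\begin{equation} \label{eq:X}
 \|K\|_X \le 2\theta^{-1}\|\mu\|_{L^1}.
\end{equation}
If, in addition, $M$ is continuous in $x$, then $K \in X$.
\end{lemma}
\begin{proof}
For~\eqref{eq:X}, substitute $u = \rho_p(t)-\rho_j(x)$ in each of the two integrals. If $M$ is continuous in $x$, then $u \mapsto M(\cdot,u)$ belongs to $L^1(\bR;C[0,\ell])$. Approximate it in this space by jointly continuous functions and apply~\eqref{eq:X} to the difference.
\end{proof}

\section{Transformation operators} \label{sec:transform}

Under~\eqref{eq:LM}, grouping equal entries of $B$ gives a decomposition $\bC^n = \bC^{n_1}\oplus\ldots\oplus\bC^{n_r}$. Put $n_{\min} := \min_j n_j$.

\begin{theorem} \label{th:transform}
Assume~\eqref{eq:LM} and $Q_{\diag}=0$. Let $A = \col(A_1,\ldots,A_r)$, where each $A_j \in \bC^{n_j\times n_{\min}}$ has rank $n_{\min}$. Put $Y_A := \Phi A$ and $e_A := \Phi_0A$. Then there is an $n\times n$ kernel $K_A$ with entries in $X \subset X_{1,0}\cap X_{\infty,0}$ such that
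\begin{equation} \label{eq:transform}
 Y_A(x,\l) = e_A(x,\l) + \int_0^x K_A(x,t)B(t)e_A(t,\l)\,dt,
 \qquad x \in [0,\ell], \quad \l \in \bC.
\end{equation}
\end{theorem}
\begin{proof}
We take Borel representatives of $B$ and $Q$.

\textbf{(i)} By~\eqref{eq:Z}, $Z = \sum_{\nu\ge0}Z^{(\nu)}$, where $Z^{(0)}=I$ and $Z^{(\nu+1)} = -\int_0^x VZ^{(\nu)}$. We claim that
\begin{equation} \label{eq:Znu}
 Z^{(\nu)}(x,\l) = \int_\bR M^{(\nu)}(x,u)e^{i\l u}\,du, \qquad \nu \ge 1,
\end{equation}
with the following kernels. If $\beta_j \not\equiv \beta_k$, then $\sigma_{jk}$ is bi-Lipschitz, and we put $a_{jk} := -(Q_{jk}/\sigma_{jk}')\circ\sigma_{jk}^{-1}$, extended to $\bR$ by zero. Otherwise $Q_{jk}=0$, and we put $a_{jk}:=0$. With $\chi$ the indicator of $[0,\infty)$, set
\begin{align}
\label{eq:M1}
 M^{(1)}_{jk}(x,u) &:= a_{jk}(u)\bigl[\chi(u) - \chi(u-\sigma_{jk}(x))\bigr], \\
\label{eq:Mnu}
 M^{(\nu+1)}_{jk}(x,u) &:= -\sum_{p=1}^n \int_0^x Q_{jp}(s)\,
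 M^{(\nu)}_{pk}(s,u-\sigma_{jp}(s))\,ds.
\end{align}

Let $\mu_1(x,u) := \sum_{j,k}|M^{(1)}_{jk}(x,u)|$. Let $\mu_{\nu+1}(x,u)$ be the sum over $j,k,p$ of the integrals in~\eqref{eq:Mnu} with the integrands replaced by their moduli. Then $\mu_\nu$ is nondecreasing in $x$ and dominates $\sum_{j,k}|M^{(\nu)}_{jk}|$. Tonelli's theorem and induction give
\begin{equation} \label{eq:mu}
 \int_\bR \mu_\nu(x,u)\,du \le \frac{q(x)^\nu}{\nu!}, \qquad
 q(x) := \sum_{j,k}\int_0^x |Q_{jk}(s)|\,ds.
\end{equation}
On the null set of $u$ where $\mu_\nu(\ell,u)=\infty$ we set $M^{(\nu)}(\cdot,u):=0$. Then $M^{(\nu)}$ is continuous in $x$ for $\nu\ge2$. Next,
\begin{equation} \label{eq:support}
 M^{(\nu)}_{jk}(x,u) = 0 \quad\text{unless}\quad
 u \in [\rho_1(x)-\rho_j(x),\ \rho_n(x)-\rho_j(x)].
\end{equation}
This is clear for $\nu=1$. If it holds for $\nu$, then the integrand in~\eqref{eq:Mnu} vanishes unless $u \in [\rho_1(s)-\rho_j(s),\rho_n(s)-\rho_j(s)]$, and these intervals grow with $s$.

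Now~\eqref{eq:Znu} follows for $\nu=1$ from the substitution $u=\sigma_{jk}(s)$, and for $\nu>1$ from Fubini's theorem. Put $N_{jk}(x,u) := \sum_{\nu\ge1}M^{(\nu)}_{jk}(x,u-\rho_j(x))$, with value zero where the series diverges. Since $\Phi=\Phi_0Z$, relations~\eqref{eq:Znu}, \eqref{eq:mu} and~\eqref{eq:support} yield
\begin{equation} \label{eq:fourier}
 \Phi(x,\l) = \Phi_0(x,\l) + \int_{\rho_1(x)}^{\rho_n(x)} N(x,u)e^{i\l u}\,du,
 \qquad x \in [0,\ell], \quad \l \in \bC.
\end{equation}

\textbf{(ii)} We show that $N_{jk}(x,\rho_p(t))$ belongs to $X$ for every $p$. By~\eqref{eq:X} with $\mu=\mu_\nu(\ell,\cdot)$ and by~\eqref{eq:mu}, its defining series converges in $\|\cdot\|_X$. The terms with $\nu\ge2$ lie in $X$ by Lemma~\ref{lem:X}. The first term is
\[
 a_{jk}\bigl(\rho_p(t)-\rho_j(x)\bigr)
 \Bigl[\chi\bigl(\rho_p(t)-\rho_j(x)\bigr) - \chi\bigl(\rho_p(t)-\rho_k(x)\bigr)\Bigr].
\]
The arguments of $\chi$ are bounded, so $\chi$ may be cut off to a summable function. Hence the bracket lies in $X$ by Lemma~\ref{lem:X}, and so does the product if $a_{jk}$ is continuous. For general $a_{jk}$, approximate it in $L^1(\bR)$ and use~\eqref{eq:X}.

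\textbf{(iii)} Let $A_1^+$ and $A_r^+$ be left inverses of $A_1$ and $A_r$. Define the $n\times n$ matrices $\Lambda_1 := A\,(A_1^+\ 0\ \ldots\ 0)$ and $\Lambda_n := A\,(0\ \ldots\ 0\ A_r^+)$. They satisfy
\[
 \Lambda_pB(t)e_A(t,\l) = \beta_p(t)e^{i\l\rho_p(t)}A, \qquad p \in \{1,n\}.
\]
Put $K_A(x,t) := N(x,\rho_n(t))\Lambda_n - N(x,\rho_1(t))\Lambda_1$. Its entries lie in $X$ by (ii). Substituting $u=\rho_p(t)$ we get, with oriented integrals,
\[
 \int_0^x K_A(x,t)B(t)e_A(t,\l)\,dt
 = \Bigl(\int_0^{\rho_n(x)} - \int_0^{\rho_1(x)}\Bigr)N(x,u)A\,e^{i\l u}\,du.
\]
By~\eqref{eq:fourier} the right-hand side equals $Y_A-e_A$.
\end{proof}

\begin{remark}
In general, \eqref{eq:transform} does not determine the kernel, and ours need not coincide with the one in~\cite{LM}. The similarity theorem~\cite[Theorem 3.4]{LM}, an intermediate step there, is neither used nor reproved.
\end{remark}

\section{Fundamental matrix solution} \label{sec:fund}

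\subsection{Formula for the resolvent}
Put $\cA(\l) := C + D\Phi(\ell,\l)$ and $\Delta(\l) := \det\cA(\l)$. For $f,g \in \fH$ define an entire column function and an entire row function by
\[
 F(\l) := \int_0^\ell \Phi(x,\l)^{-1}B(x)f(x)\,dx, \qquad
 G(\l) := \int_0^\ell g(x)^*SB(x)\Phi(x,\l)\,dx.
\]
Note that $\|Bf\|_{L^1} \lesssim \|f\|$ and $\|y\| \lesssim \sup|y|$, because $B$ is summable. The equation $(L-\l)y=f$ means that $U(y)=0$ and
\begin{equation} \label{eq:inhom}
 y' = i\l By - Qy + iBf.
\end{equation}
If $\Delta(\l)\ne0$, variation of constants gives its unique solution:
\begin{equation} \label{eq:resolvent}
 (R(\l)f)(x) = i\Phi(x,\l)\int_0^x \Phi(t,\l)^{-1}B(t)f(t)\,dt
 - i\Phi(x,\l)\cA(\l)^{-1}D\Phi(\ell,\l)F(\l).
\end{equation}
The first term is an entire function of $\l$ with values in the bounded operators.

Suppose $\Delta\not\equiv0$. Then $L$ is closed, and its spectrum is the set of zeros of $\Delta$. At a zero $\l_0$ of order $d$ the resolvent has a pole of order at most $d$. Also $\dim\ker(L-\l_0) = \dim\ker\cA(\l_0) \le d$, as one sees by computing $\Delta$ in a basis that extends a basis of $\ker\cA(\l_0)$. By Subsection~\ref{subsec:root},
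\begin{equation} \label{eq:mult}
 \text{the root subspace at a zero of order $d$ has dimension at most $d^2$.}
\end{equation}

\subsection{Bessel inequalities}
\begin{lemma} \label{lem:bessel}
For every $h>0$,
\[
 \sum_{j\in\bZ}\max_{\Pi_{h,j}}|F|^2 \lesssim \|f\|^2, \qquad
 \sum_{j\in\bZ}\max_{\Pi_{h,j}}|G|^2 \lesssim \|g\|^2.
\]
\end{lemma}
\begin{proof}
Put $F_t(\l) := \int_t^\ell \Phi_0^{-1}Bf\,dx$ and $G_t(\l) := \int_t^\ell g^*SB\Phi_0\,dx$. The $k$th entry of $F_t$ is $\int_t^\ell e^{-i\l\rho_k}f_k\beta_k\,dx$. The substitution $u=\rho_k(x)$ turns it into the Fourier transform of a function supported in $\rho_k([0,\ell])$, with $L^2$-norm at most $\|f\|$. The same applies to $G_t$. Plancherel's theorem on each horizontal line gives, for the area measure,
\[
 \|F_t\|_{L^2(\Pi_{h+1})} \lesssim \|f\|, \qquad
 \|G_t\|_{L^2(\Pi_{h+1})} \lesssim \|g\|, \qquad t \in [0,\ell].
\]
Since $\Phi=\Phi_0Z$, integration by parts yields
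\[
 F(\l) = F_0(\l) + \int_0^\ell (Z^{-1})'(t,\l)F_t(\l)\,dt, \qquad
 G(\l) = G_0(\l) + \int_0^\ell G_t(\l)Z'(t,\l)\,dt.
\]
By~\eqref{eq:gronwall}, $|F| \lesssim |F_0| + \int_0^\ell|Q(t)|\,|F_t|\,dt$ in $\Pi_{h+1}$. Minkowski's inequality now gives $\|F\|_{L^2(\Pi_{h+1})} \lesssim \|f\|$. By the mean value inequality on unit discs, $\max_{\Pi_{h,j}}|F|^2$ is at most the integral of $|F|^2$ over $[j-1,j+2]\times[-h-1,h+1]$. Summing over $j$ proves the first estimate. The second follows in the same way.
\end{proof}

\subsection{Behavior on the real line}
\begin{lemma} \label{lem:RL}
Under~\eqref{eq:weak}, $\Delta(\l)-\wt\Delta_0(\l) \to 0$ as $\l\to\pm\infty$ along $\bR$.
\end{lemma}
\begin{proof}
The matrix $W$ has the same block structure as $Q_{\diag}$, so it commutes with $B$. Hence $\wt Z := (W\Phi_0)^{-1}\Phi$ satisfies~\eqref{eq:Z} with $Q$ replaced by $\wt Q := W^{-1}(Q-Q_{\diag})W$. That is,
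\[
 \wt Z' = -\wt V\wt Z, \qquad \wt Z(0,\l)=I, \qquad
 \wt V = \bigl(\wt Q_{jk}e^{i\l\sigma_{jk}}\bigr)_{j,k=1}^n.
\]
For each $j,k$, either $\wt Q_{jk}=0$ or $\sigma_{jk}'\ne0$ a.e. In the second case $\int_0^\ell \eta\,e^{i\l\sigma_{jk}}dx \to 0$ for every $\eta \in L^1$. Indeed, the integral is $O(1/|\l|)$ when $\eta/\sigma_{jk}'$ is a step function, and step functions are dense in $L^1(|\sigma_{jk}'|\,dx)$.

Thus $T(x,\l) := \int_x^\ell \wt V(t,\l)\,dt$ tends to zero for each $x$. For real $\l$ both $T$ and $\wt Z$ are uniformly bounded, and $|\wt V| = |\wt Q|$. Integration by parts and dominated convergence give
\[
 \wt Z(\ell,\l) - I = \int_0^\ell T'\wt Z\,dx
 = -T(0,\l) + \int_0^\ell T\wt V\wt Z\,dx \to 0.
\]
So the bounded matrices $\Phi(\ell,\l)$ and $W(\ell)\Phi_0(\ell,\l)$ differ by $o(1)$, which proves the lemma.
\end{proof}

\section{Regular and strictly regular boundary conditions} \label{sec:regular}

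\subsection{The energy inequality}
\begin{proposition} \label{prop:energy}
Let conditions~\eqref{eq:bc} be regular. Then $\dom L$ is dense in $\fH$, and there is $h>0$ such that
\begin{equation} \label{eq:outside}
 |\Delta(\l)| \gtrsim 1, \qquad \|R(\l)\| \lesssim |\Im\l|^{-1}
 \qquad\text{for}\quad |\Im\l| \ge h.
\end{equation}
\end{proposition}
\begin{proof}
Replacing $(B,\l)$ by $(-B,-\l)$ preserves $\fH$, $\Phi$ and~\eqref{eq:regular}, and changes only the sign of $L-\l$. So it suffices to consider $\tau := \Im\l > 0$.

\textbf{(i)} For a continuous $y$ put $v := P_+y(0)+P_-y(\ell)$ and $w := P_-y(0)+P_+y(\ell)$. Then
\[
 |v|^2+|w|^2 = |y(0)|^2+|y(\ell)|^2, \qquad
 U(y) = (CP_++DP_-)v + (CP_-+DP_+)w.
\]
By~\eqref{eq:regular}, $v$ is a linear function of $w$ and $U(y)$. Hence there is $\eps\in(0,1)$, independent of $y$, such that
\begin{equation} \label{eq:eps}
 \eps\bigl(|v|^2+|w|^2\bigr) \le |w|^2 + |U(y)|^2.
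\end{equation}

\textbf{(ii)} Put $\beta := \min_k|\beta_k|$. There are $\kappa>0$ and a real absolutely continuous function $\phi$ with
\begin{equation} \label{eq:phi}
 \phi(\ell) = -\phi(0) = 1-\eps, \qquad |\phi| \le 1-\eps/2, \qquad
 \phi' + 4|Q| \le \kappa\beta.
\end{equation}
To see this, regard $(1-\eps)(2x/\ell-1) + 4\int_0^x|Q|$ as a continuous function of the strictly increasing variable $\int_0^x\beta$. Let $\psi$ be a piecewise linear interpolant in that variable, with the same end values and with error at most $\eps/2$. Then $d\psi/dx \le \kappa\beta$ for some $\kappa>0$, and $\phi := \psi - 4\int_0^x|Q|$ satisfies~\eqref{eq:phi}.

\textbf{(iii)} The diagonal matrix $H := I+\phi S$ satisfies $\eps/2 \le H \le 2$ and $(S+\phi)B = SBH$. Let $y$ be any solution of~\eqref{eq:inhom} with $f \in \fH$, and put $J := y^*(S+\phi)y$. Since $|S+\phi|\le2$,
\begin{align*}
 J' &= \phi'|y|^2 + 2\Re\bigl[y^*(S+\phi)(i\l By - Qy + iBf)\bigr] \\
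 &\le (\phi'+4|Q|)\,|y|^2 - 2\tau\,y^*SBHy + 2\Re\bigl[i\,y^*SBHf\bigr].
\end{align*}
Integrating and using~\eqref{eq:phi}, we obtain
\[
 J(\ell)-J(0) \le (\kappa-\eps\tau)\|y\|^2 + 2|(Hf,y)|.
\]
On the other hand, the end values of $\phi$ and~\eqref{eq:eps} give
\[
 J(\ell)-J(0) = 2|w|^2 - \eps\bigl(|v|^2+|w|^2\bigr) \ge \eps|y(0)|^2 - 2|U(y)|^2.
\]
Consequently, for $\tau \ge h := 2\kappa/\eps$,
\begin{equation} \label{eq:energy}
 \eps|y(0)|^2 + \tfrac12\eps\tau\|y\|^2 \le 2|U(y)|^2 + 2|(Hf,y)|.
\end{equation}

\textbf{(iv)} Take $f=0$ and $y=\Phi(\cdot,\l)\xi$ with $\xi\in\bC^n$. Then~\eqref{eq:energy} gives $|\cA(\l)\xi|^2 \ge \frac\eps2|\xi|^2$, so $|\Delta(\l)| \ge (\eps/2)^{n/2}$. Next take $y=R(\l)f$. Then~\eqref{eq:energy} gives $\|y\| \le 8\|f\|/(\eps\tau)$. Finally, if $g\perp\dom L$, take $f=H^{-1}g$ and $y=R(\l)f$. The right-hand side of~\eqref{eq:energy} vanishes, so $y=0$ and hence $g=0$.
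\end{proof}

From now on $h$ is the number in~\eqref{eq:outside}.

\subsection{Zeros of the characteristic determinant}
\begin{lemma} \label{lem:zeros}
Let conditions~\eqref{eq:bc} be regular.

\textbf{(i)} The number of zeros of $\Delta$ with $|\Re\l-t|\le1$, counted with multiplicity, is bounded uniformly in $t\in\bR$.

\textbf{(ii)} For each $\delta>0$, $|\Delta|$ has a positive lower bound on the set of points at distance at least $\delta$ from all its zeros.

\textbf{(iii)} If~\eqref{eq:weak} holds and the BVP is strictly regular, then the zeros of $\Delta$ are asymptotically separated.
\end{lemma}
\begin{proof}
By~\eqref{eq:gronwall}, $\Delta$ is bounded in every horizontal strip. By Montel's theorem, every real sequence $t_\nu$ has a subsequence along which $\Delta(\cdot+t_\nu)$ converges locally uniformly to an entire function $\Delta_*$. By~\eqref{eq:outside}, $\Delta_*\not\equiv0$, and all zeros of $\Delta$ lie in $\Pi_h$. Below we pass to subsequences without further mention.

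\textbf{(i)} Suppose the numbers of zeros for $t=t_\nu$ tend to infinity. Choose a circle that encloses $[-1,1]\times[-h,h]$ and on which $\Delta_*\ne0$. By Hurwitz's theorem, the number of zeros of $\Delta(\cdot+t_\nu)$ inside it is eventually constant, a contradiction.

\textbf{(ii)} Suppose $\Delta(\l_\nu)\to0$ for points $\l_\nu$ of this set. By~\eqref{eq:outside}, eventually $\l_\nu\in\Pi_h$. With $t_\nu := \Re\l_\nu$ we may assume $\l_\nu-t_\nu\to z$, and then $\Delta_*(z)=0$. By Hurwitz's theorem, $\Delta$ has a zero at distance $o(1)$ from $\l_\nu$, a contradiction.

\textbf{(iii)} Suppose not. Then there are zeros $\l_\nu,\l_\nu'$ with $|\l_\nu|\to\infty$ and $\l_\nu-\l_\nu'\to0$, where $\l_\nu=\l_\nu'$ is allowed only for a multiple zero. Again put $t_\nu := \Re\l_\nu$ and assume $\l_\nu-t_\nu\to z$. Then $z$ is a multiple zero of $\Delta_*$.

The function $\wt\Delta_0$ is also bounded in strips, so we may assume that $\wt\Delta_0(\cdot+t_\nu)$ converges locally uniformly. By Lemma~\ref{lem:RL}, its limit equals $\Delta_*$ on $\bR$, hence everywhere. By Hurwitz's theorem, for any $\delta>0$ and all large $\nu$, the function $\wt\Delta_0$ has at least two zeros, counted with multiplicity, within distance $\delta$ of $t_\nu+z$. This contradicts strict regularity.
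\end{proof}

\section{Completeness property} \label{sec:compl}

Let conditions~\eqref{eq:bc} be regular. By Lemma~\ref{lem:zeros}(i), the real parts of the eigenvalues cut each interval $[m,m+\frac12]$, $m\in\bZ$, into a bounded number of pieces. Let $t_m$ be the midpoint of a longest piece, and put
\begin{equation} \label{eq:rect}
 O_m := \{\l\in\Pi_h : t_m \le \Re\l \le t_{m+1}\}, \qquad m\in\bZ.
\end{equation}
The vertical sides of these rectangles stay a fixed distance away from the spectrum. By Lemma~\ref{lem:zeros}(ii) and~\eqref{eq:outside}, $|\Delta|\gtrsim1$ on $\bigcup_m\partial O_m$.

\begin{theorem} \label{th:compl}
If conditions~\eqref{eq:bc} are regular, then the root vectors of $L$ span a dense subspace of $\fH$.
\end{theorem}
\begin{proof}
Let $g$ be orthogonal to all root vectors, and let $f\in\fH$. The principal parts of $(R(\l)f,g)$ vanish at all poles, so this function is entire. By~\eqref{eq:outside} it is bounded outside $\Pi_h$.

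By~\eqref{eq:gronwall} and Cramer's rule, $\cA^{-1}$ is bounded on $\bigcup_m\partial O_m$. By~\eqref{eq:resolvent}, so is $R$. The maximum principle in each $O_m$ shows that $(R(\l)f,g)$ is bounded in $\Pi_h$ as well. It is therefore constant, and the constant is zero by~\eqref{eq:outside}. Thus $g\perp\dom L$, and $g=0$ by Proposition~\ref{prop:energy}.
\end{proof}

\section{Riesz basis property} \label{sec:riesz}

\subsection{Strictly regular problems}
\begin{proposition} \label{prop:sum}
Let $\Gamma_m$ be positively oriented circles or boundaries of rectangles, all lying in one strip $\Pi_a$. Suppose that $|\Delta|\gtrsim1$ on $\bigcup_m\Gamma_m$ and that
\[
 \sup_{j\in\bZ}\ \sum_m \operatorname{length}(\Gamma_m\cap\Pi_{a,j}) < \infty.
\]
Then the Riesz projections $E_m$ of $L$ along $\Gamma_m$ satisfy~\eqref{eq:uncond}.
\end{proposition}
\begin{proof}
The first term in~\eqref{eq:resolvent} is entire, so
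\[
 (E_mf,g) = \frac1{2\pi}\oint_{\Gamma_m} G(\l)\,\cA(\l)^{-1}D\Phi(\ell,\l)\,F(\l)\,d\l.
\]
By~\eqref{eq:gronwall} and Cramer's rule, the matrix between $G$ and $F$ is bounded on $\bigcup_m\Gamma_m$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:bessel} give
\[
 \sum_m|(E_mf,g)| \lesssim \sum_{j\in\bZ}\max_{\Pi_{a,j}}|G|\,\max_{\Pi_{a,j}}|F|
 \lesssim \|f\|\,\|g\|. \qedhere
\]
\end{proof}

\begin{theorem} \label{th:riesz}
Assume~\eqref{eq:weak}, which holds in particular under~\eqref{eq:LM}. Let BVP~\eqref{eq:system}--\eqref{eq:bc} be strictly regular. Then every normalized system of root vectors of $L_U(Q)$ is a Riesz basis in $\fH$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:zeros}(iii) and the discreteness of the spectrum, there is $\delta>0$ such that distinct eigenvalues are more than $2\delta$ apart. Surround each of them by a circle of radius $\delta$. By Lemma~\ref{lem:zeros}(i) and (ii), these circles satisfy the hypotheses of Proposition~\ref{prop:sum}. Theorem~\ref{th:compl} and Lemma~\ref{lem:abstract} now show that the root subspaces form a Riesz basis of subspaces.

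By Lemma~\ref{lem:zeros}(iii) and~\eqref{eq:mult}, all root subspaces are finite-dimensional, and all but finitely many are one-dimensional. A normalized system of root vectors therefore differs from a union of their orthonormal bases only by a change of basis in a finite-dimensional subspace. Hence it is a Riesz basis.
\end{proof}

\subsection{Riesz basis property with parentheses}
\begin{theorem} \label{th:paren}
Let conditions~\eqref{eq:bc} be regular. Let $\fH_m$ be the sum of the root subspaces for the eigenvalues in the rectangle $O_m$ given by~\eqref{eq:rect}. Then the $\fH_m$ form a Riesz basis of subspaces in $\fH$, and $\sup_m\dim\fH_m<\infty$. Thus every system of root vectors, grouped by these rectangles, is a Riesz basis with parentheses with blocks of bounded size.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:sum} to $\Gamma_m=\partial O_m$, and then Theorem~\ref{th:compl} and Lemma~\ref{lem:abstract}. The dimensions are bounded by Lemma~\ref{lem:zeros}(i) and~\eqref{eq:mult}.
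\end{proof}

\begin{remark}
\textbf{(i)} Under~\eqref{eq:LM}, the basis property with parentheses is~\cite[Theorem 9.20]{LM}. That statement also gives the explicit bound $2^n-1$ for the block sizes, which we do not reprove.

\textbf{(ii)} By~\cite[Proposition 10.1]{LM}, the generator of the damped Timoshenko beam is similar to an operator $L_U(Q)$ with $n=4$. Theorem~\ref{th:paren} imposes nothing on the differences $\beta_j-\beta_k$. Hence the hypothesis that the two wave speeds are either identical or uniformly separated can be dropped from~\cite[Theorem 10.2]{LM}.
\end{remark}

\end{document}
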